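# STABLE SCALING LIMITS AT THE CRITICAL ENERGIES OF CONTINUOUS DISORDERED SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lattice of δ-barriers with independent random strengths is studied near its critical energies. The strengths are assumed to obey a stable limit law of index $0<\alpha\le2$ without centering. We prove that the localization length diverges with exponent $\nu=\alpha/(1+\alpha)$ and compute its amplitude. The known values $2/3$ and $1/2$ are two members of this family. We then obtain the long-time limit of the wave packet itself, without time averaging. For $q>1$, its $q$-th moment divided by $t^{\nu(q-1)}$ converges in law to a non-constant random variable, and the mean converges too. For zero mean and finite variance, the mean square displacement is therefore asymptotic to a constant times $t^{2/3}$, and it is not self-averaging.

## Introduction

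A one-dimensional disordered system can have isolated energies $E_c$ near which the localization length diverges,

$$L_c(E)\sim|E-E_c|^{-\nu}.\tag{1}$$

For δ-barriers on a lattice, Ishii [2] found $\nu=1/2$ with Cauchy strengths. Hilke and Flores [1] obtained $\nu=2/3$ from the band-edge expansion of Derrida and Gardner [3], which applies to zero mean and finite variance. That expansion was made rigorous for the Anderson model in ref. [4]. For bounded strengths of nonzero mean, Drabkin, Kirsch and Schulz-Baldes [5] proved that the exponents on the two sides of $E_c$ are $1$ and $1/2$.

Critical energies also produce transport. For the dimer model [6], the time-averaged exponents were determined in ref. [7]. For δ-barriers of nonzero mean, ref. [5] bounds the time-averaged $q$-th moment from below, with exponent $(2q-5)/3$. Nakano and Xia [8] recently found the exact time-averaged exponents of a lattice analogue with bounded, strictly positive strengths. Related bounds are given in ref. [9]. In these works, motion near $E_c$ is ballistic to leading order, and the disorder is a correction. This fails at the $2/3$ point of ref. [1], where the disorder is the leading term. For related diluted chains, subdiffusion has been observed numerically [10].

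In this paper we determine the limiting dynamics at that point, and we extend the result to heavy-tailed strengths. We consider

$$H=-\frac{d^2}{dx^2}+\sum_{n\in\mathbb Z}v_n\,\delta(x-n),\tag{2}$$

with independent, identically distributed $v_n$. Our only assumption is that, for some $0<\alpha\le2$,

$$n^{-1/\alpha}(v_1+\dots+v_n)\ \text{ converges in law to a non-constant variable.}\tag{3}$$

For $\alpha=2$ this means zero mean and variance $0<\sigma^2<\infty$. Discrete distributions are allowed. The limit in (3) is $B(1)$, where $B$ is a two-sided strictly stable Lévy process with $B(0)=0$ and

$$\mathbb E\,e^{-i\lambda B(\xi)}=e^{-\xi\kappa\lambda^\alpha}\qquad(\lambda,\xi\ge0),\qquad \operatorname{Re}\kappa>0 .$$

We set $\nu=\alpha/(1+\alpha)$ and $\mu=1-\nu$. The critical energies are $E_l=(\pi l)^2$, $l\ge1$.

Fix a compactly supported $\varphi\in L^2(\mathbb R)$ and, as usual for continuous models, an energy cutoff $\chi\in C_c^\infty(\mathbb R)$. Define

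$$\psi_t=e^{-itH}\chi(H)\varphi,\qquad M_q(t)=\int|x|^q|\psi_t|^2dx,\qquad c_l=\sqrt2\int\sin(\pi lx)\,\varphi(x)\,dx.\tag{4}$$

Section I constructs the scaling limit. Section II gives the localization length (Theorem 1). Sections III and IV give our main result, the limit law of $M_q(t)$ (Theorems 2 and 3).

We first write the Schrödinger equation as a canonical system [13], a form already used for other random operators [14]. Fix $l$ and put $k=\pi l$. Let $S(x)$ be the right-continuous step function with $S(0)=0$ and jump $v_n$ at $n$. At $E=E_l$, two solutions are

$$y_1=\cos kx+k^{-1}S(x)\sin kx,\qquad y_2=\sin kx .$$

Since $y_2$ is not square integrable at either end, $H$ is in the limit point case and is self-adjoint. For a length $L\ge1$, put

$$x=L\xi,\quad B_L(\xi)=L^{-1/\alpha}S(L\xi),\quad \theta_L=2E_lL^{-1/\nu},\quad H_L=\frac{H-E_l}{\theta_L}.\tag{5}$$

At energy $E_l+\theta_Lw$, write $(\psi,\psi')=kL^{-1/\alpha}p\,(y_1,y_1')+b\,(y_2,y_2')$. Variation of constants gives, for $Y=(p,b)$ as a function of $\xi$,

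$$Y'=w\begin{pmatrix}0&1\\-1&0\end{pmatrix}e_L\,h,\qquad h=e_L\cdot Y=\sqrt2\,\psi,\qquad e_L=\sqrt2\begin{pmatrix}B_L\sin kL\xi+kL^{-1/\alpha}\cos kL\xi\\ \sin kL\xi\end{pmatrix}.\tag{6}$$

Let $a=b+B_Lp$ and $Z=(p,a)$. Just after the $n$-th barrier, $(\psi,\psi')=(-1)^{ln}k\,(L^{-1/\alpha}p,\,a)$. Across one cell, $Z$ is multiplied by

$$\begin{pmatrix}1&0\\L^{-1/\alpha}v_n&1\end{pmatrix}P_L(w),\tag{7}$$

where $P_L(w)=1+O(1/L)$ is deterministic and has determinant one. We call $N=\lceil L\rceil$ consecutive cells a block, and write $T_L(w;r)$ for the product of (7) over the first $r$ blocks.

The flux $J(Y)=\operatorname{Im}(p\bar b)=\operatorname{Im}(p\bar a)$ satisfies $J'=\operatorname{Im}w\,|h|^2$ and $|J|\le\|Z\|^2/2$. For $\eta=\operatorname{Im}w>0$, Weyl theory [13] gives solutions $Y_\pm$, unique up to a factor, with $h_\pm$ square integrable at $\pm\infty$. They obey

$$J(Y_-(\xi))=\eta\int_{-\infty}^\xi|h_-|^2,\qquad J(Y_+(\xi))=-\eta\int_\xi^\infty|h_+|^2.\tag{8}$$

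In the variable $\xi$, the kernel of $(H_L-w)^{-1}$ is

$$g_L(w;\xi,\xi')=\frac{h_-(\min(\xi,\xi'))\,h_+(\max(\xi,\xi'))}{\det(Y_+,Y_-)},\qquad \eta\int|g_L(w;\xi',\xi)|^2d\xi'=\operatorname{Im}g_L(w;\xi,\xi).\tag{9}$$

The lower half-plane follows by complex conjugation.

Wherever a solution $Y$ has $J(Y)>0$,

$$|\det(Y_+,Y)|^2\ge4|J(Y_+)|\,J(Y),\qquad \left|\frac{h\,h_+}{\det(Y_+,Y)}\right|\le\frac{|h|^2}{J(Y)}.\tag{10}$$

Indeed, both inequalities are $SL(2,\mathbb R)$ invariant and homogeneous. We may thus take $e_L=(0,1)$ and $b=b_+=1$, and then $|p_+-p|\ge J(Y)+|J(Y_+)|$.

Finally, we allow $L=\infty$ in (6) by setting $e_\infty=(B,1)$ and using blocks of length one in $\xi$. Then $h=a$ and

$$p'=wa,\qquad da=p\,dB.\tag{11}$$

No stochastic integral is needed, since (6) is an ordinary differential equation. This system is also limit point, so (8)–(10) hold. We put $G_w(\xi)=g_\infty(w;\xi,0)$. Formally, $G_w=(H_\infty-w)^{-1}\delta_0$, where $H_\infty=\frac{d}{d\xi}\frac{d}{dB}$ is an indefinite string [14].

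## I. Scaling limit of the δ-barrier sequence

Throughout, $c$ and $C$ are positive constants independent of $L$, $r$ and time.

**Convergence.** By the functional limit theorem [19], $B_L$ converges in law to $B$. Along any sequence $L\to\infty$, Skorokhod's representation lets us assume almost sure convergence. We use this coupling from now on. Then $B_L\to B$ boundedly on compact sets and at continuity points of $B$. Any prescribed point is almost surely a continuity point.

It follows that $e_Le_L^T\to e_\infty e_\infty^T$ weakly. By Gronwall's inequality and the Arzelà–Ascoli theorem, solutions of (6) converge locally uniformly in $(\xi,w)$. In particular, $T_L(w;r)\to T_\infty(w;r)$.

For $\eta>0$, normalize $Y_\pm(0)$ to unit vectors. By (8), the half-line integrals of $|h_\pm|^2$ are at most $1/\eta$. Hence every limit point of $Y_\pm$ is the corresponding Weyl solution of (11).

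A nonzero solution of (11) cannot have $a=0$ on an interval, because $B$ would be constant there. The limiting fluxes are therefore nonzero, and by (10) so is the limiting determinant. By (8), the tails $\int_\xi^\infty|h_+|^2$ and $\int_{-\infty}^\xi|h_-|^2$ also converge.

Write $(D_L\psi)(\xi)=L\psi(L\xi)$ and $\sigma_L(\xi)=\sqrt2\sin kL\xi$. We have

$$D_L(H_L-w)^{-1}\varphi(\xi)=\int g_L(w;\xi,y/L)\,\varphi(y)\,dy,$$

and $h_\pm(y/L)\to\sqrt2\,a_\pm(0)\sin ky$ on the support of $\varphi$. Thus, almost surely, for all non-real $w$,

$$\|D_L(H_L-w)^{-1}\varphi-c_l\sigma_LG_w\|_{L^2}\to0.\tag{12}$$

For $F\in C_c^\infty(\mathbb R)$ we use the Helffer–Sjöstrand formula [18],

$$F(H_L)=\frac1\pi\int\bar\partial\tilde F(w)\,(H_L-w)^{-1}d^2w,\qquad|\bar\partial\tilde F|\le C\|F\|_{C^{m+1}}|\operatorname{Im}w|^m.\tag{13}$$

Here $m\ge1$ is arbitrary. The extension $\tilde F$ is supported where $\operatorname{Re}w\in\operatorname{supp}F$ and $|\operatorname{Im}w|\le\eta_0$, for any fixed $\eta_0>0$.

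The spectral theorem gives

$$\|(H_L-w)^{-1}\varphi\|\le\left(1+\frac{|w-i|}{|\operatorname{Im}w|}\right)\|(H_L-i)^{-1}\varphi\|.$$

Dominated convergence therefore yields

$$\|D_LF(H_L)\varphi-c_l\sigma_Lu_F\|_{L^2}\to0,\qquad u_F=\frac1\pi\int\bar\partial\tilde F(w)\,G_w\,d^2w.\tag{14}$$

Since $\sigma_L^2\to1$ weakly, choosing $c_l\ne0$ shows that $u_F$ does not depend on the extension.

**Moments of the transfer matrices.** Fix $0<s<\min(\alpha,1)$ and let $\zeta=L^{-1/\alpha}v_1$. The classical criteria for (3) [19] show that

$$\mathbb E[\zeta;|\zeta|\le1],\qquad \mathbb E[\zeta^2;|\zeta|\le1],\qquad \mathbb E[|\zeta|^s;|\zeta|>1]$$

are all $O(1/L)$. For a unit vector $(p,a)\in\mathbb C^2$, expand $\|(p,a+\zeta p)\|^s$ to second order when $|\zeta|\le1$, and bound it by $(1+|\zeta|)^s$ otherwise. One step of (7) then multiplies $\mathbb E\|Z\|^s$ by at most $1+C/L$. Hence, for bounded $w$,

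$$\mathbb E\|T_L(w;r)\|^s\le C^r\qquad(r\ge1).\tag{15}$$

Fatou's lemma extends this to $L=\infty$. Also $\|T_L^{-1}\|=\|T_L\|$.

**Uniform growth.** We use two known facts.

- *Furstenberg's theorem* [16]. Take i.i.d. matrices in $SL(2,\mathbb R)$ with integrable logarithmic norm. Suppose their support preserves no probability measure on the projective line. Then the Lyapunov exponent is positive, and $r^{-1}\mathbb E\log\|T(r)Z\|$ converges to it uniformly over real unit vectors $Z$. Complex unit vectors are covered by taking real and imaginary parts.
- *Small deviations* [17]. A strictly stable process stays in any prescribed neighborhood of zero, during any finite time, with positive probability.

Let $w\neq0$ be real. By the second fact, $U_\xi=\begin{pmatrix}1&w\xi\\0&1\end{pmatrix}$ is in the support of $T_\infty(w;\xi)$. A measure preserved by the support of $T_\infty(w;1)$ is then preserved by $U_1$, so it is concentrated on the line $a=0$.

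For $0<\xi<1$, the matrix $U_{1-\xi}T_\infty(w;\xi)$ lies almost surely in that support. Hence $T_\infty(w;\xi)$ would also preserve this line. The solution starting at $(1,0)$ would have $a=0$, hence $p=1$, $b=0$ and $a=B$. This is a contradiction, so Furstenberg's theorem applies.

For each real $w_0\ne0$ we can now choose $r_0$ with $\mathbb E\log\|T_\infty(w_0;r_0)Z\|\ge2$ for all unit $Z$. By convergence and (15), the lower bound $1$ holds for large $L$ and complex $w$ near $w_0$. For small $s$, (15) then gives

$$\mathbb E\|T_L(w;r_0)Z\|^{-s}\le1-s+Cs^2<1 .$$

We iterate, as in ref. [20], and use a finite covering. This gives $s$, $L_0$ and $\eta_0\le1$ such that

$$\mathbb E\|T_L(w;r)Z\|^{-s}\le Ce^{-cr}\|Z\|^{-s}\qquad\left(L\ge L_0,\ \ \tfrac12\le|\operatorname{Re}w|\le2,\ \ |\operatorname{Im}w|\le\eta_0\right).\tag{16}$$

The same bound holds with $L=1$ near any compact set of non-critical real energies. There $\sin\sqrt E/\sqrt E\ne0$, so $P_1$ moves the line $p=0$. The group generated by (7) then contains two shears with different fixed lines, and it preserves no measure.

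**Decay of the resolvent.** As in refs. [7,15], we turn growth at complex energies into spatial decay. Call a block *good* if every solution with $|w|\le3$ has $\int|h|^2\ge c_0\|Z\|^2$, where the integral is over the block and $Z$ is taken at its left end.

For $L=\infty$ the best such constant is almost surely positive. We can therefore fix $c_0$ and increase $L_0$ so that blocks are good independently, each with probability at least $1/2$. For $L=1$, the corresponding inequality is deterministic on any compact set of $w$.

Put $\rho_r=J(Y_-(0))/J(Y_-(rN/L))\le1$. A good block multiplies $J(Y_-)$ by at least $1+2c_0\eta$. This proves the first of the bounds

$$\mathbb E\rho_r\le e^{-c\eta r}\quad(|w|\le3),\qquad\quad \mathbb E\rho_r\le C\eta^{-1}e^{-cr}\quad\text{wherever (16) holds.}\tag{17}$$

For the second, note that $Y_-(0)$ is independent of the barriers to its right. By (16) and Markov's inequality, outside an event of probability $Ce^{-cr}$, we have $\|Z_-\|\ge e^{c'r}\|Z_-(0)\|$ at the left ends of all blocks $r+1,\dots,2r$. Outside an event of probability $2^{-r}$, one of these blocks is good. When both hold, $\rho_{2r}\le C\eta^{-1}e^{-2c'r}$.

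By (8)–(10), the Hilbert–Schmidt norm satisfies

$$\|1_{x>rN}(H_L-w)^{-1}1_{x<0}\|_{HS}^2=\frac{|J(Y_+(rN/L))|\,J(Y_-(0))}{\eta^2|\det(Y_+,Y_-)|^2}\le\frac{\rho_r}{4\eta^2}.$$

Insert this in (13) and apply Minkowski's inequality. For $L\ge L_0$ and $r\ge1$,

$$\Delta_r(F):=\mathbb E\|1_{x>rN}F(H_L)1_{x<0}\|_{HS}^2\le\begin{cases}C\|F\|_{C^{m+1}}^2\,r^{-2m},&\operatorname{supp}F\subset[-2,2],\\[2pt] C\|F\|_{C^2}^2\,e^{-cr},&\operatorname{supp}F\subset\{\tfrac12\le|\lambda|\le2\}.\end{cases}\tag{18}$$

The second bound also holds for $L=1$ when $F$ is supported on a fixed compact set of non-critical energies.

**Spectral weight.** Let $Q_n=L\|(H_L-i)^{-1}1_{[n,n+1]}\|_{HS}^2$. By (9), this is the average of $\operatorname{Im}g_L(i;\xi,\xi)$ over the cell $[n,n+1]$.

Let $\hat Y$ solve (6) at $w=i$ with $\hat Y(0)=(i,1)$. For $\xi\ge0$, put $\hat g=\hat h\,h_+/\det(Y_+,\hat Y)$. By (10), $|\hat g|\le(\log J(\hat Y))'$, an inequality familiar from Kotani theory. The integral of $|\hat g|$ over the first block is thus at most $2\log\|T_L(i;1)\|$.

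Normalize $Y_\pm(0)=(m_\pm,1)$. Then

$$g_L(i;\xi,\xi)-\hat g(\xi)=\left(\frac1{m_+-m_-}-\frac1{m_+-i}\right)h_+(\xi)^2 .$$

The bracket has modulus at most $2/|\operatorname{Im}m_+|$, and $\int_0^\infty|h_+|^2=|\operatorname{Im}m_+|$. Therefore

$$\frac1L\sum_{n=0}^{N-1}Q_n\le2+2\log\|T_L(i;1)\|.\tag{19}$$

The sequence $Q_n$ is stationary, so (15) gives $\mathbb EQ_0\le C$. By the Cauchy–Schwarz inequality, it also gives

$$\mathbb E[Q_0;Q_0>A]\le C\,\mathbb P\Big(\max_{0\le n<N}Q_n>A\Big)^{1/2}.$$

This maximum is tight, because the Weyl solutions converge locally uniformly. Hence $Q_0$ is uniformly integrable as $L\to\infty$. For $F$ with support in a fixed compact set, we conclude that

$$\|D_LF(H_L)\varphi\|_{L^2}^2\ \text{ is uniformly integrable, with mean at most }C\|F\|_\infty^2.\tag{20}$$

## II. Localization length and density of states

Let $\gamma(E)=1/L_c(E)$ be the Lyapunov exponent. Let $\mathcal N$ be the integrated density of states, defined by $d\mathcal N(I)=\mathbb E\operatorname{tr}\,1_{[0,1]}1_I(H)$.

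The exponent per block is $\gamma_L(w)=N\gamma(E_l+\theta_Lw)$. Independence and submultiplicativity give

$$\inf_{\|Z\|=1}\mathbb E\log\|T_L(w;r)Z\|\le r\gamma_L(w)\le\mathbb E\log\|T_L(w;r)\|.\tag{21}$$

Let $L\to\infty$ and $w\to w_0$, with $w_0\neq0$ real, and then let $r\to\infty$. Section I shows that $\gamma_L(w)\to\gamma_\infty(w_0)>0$, where $\gamma_\infty$ is the exponent of (11). The same argument shows that $\gamma_\infty$ is continuous at $w_0$. It thus suffices to compute $\gamma_\infty$ for $\operatorname{Im}w>0$. We use the Fourier method of Frisch and Lloyd and of Kotani [11]; see ref. [12] for heavy tails at high energy.

The process $X=a_-/p_-$ is stationary and ergodic. It has $\operatorname{Im}X<0$ and satisfies $dX=dB-wX^2d\xi$. Put $\Phi(\lambda)=\mathbb Ee^{-i\lambda X}$ for $\lambda\ge0$.

For $\vartheta\in C_c^\infty(0,\infty)$, the function $\int\vartheta(\lambda)e^{-i\lambda X}d\lambda$ and its derivatives decay rapidly in the closed lower half-plane. Apply Itô's formula to it and use stationarity. This gives

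$$\Phi''=\Lambda\lambda^{\alpha-1}\Phi,\qquad\Lambda=\frac{\kappa}{-iw},\qquad|\arg\Lambda|<\pi.\tag{22}$$

The bounded solution is proportional to $\sqrt\lambda\,K_\mu(2\mu\sqrt\Lambda\,\lambda^{1/(2\mu)})$. With $\Phi(0)=1$, the expansion of the Bessel function at zero gives

$$\Phi'(0)=-d_\alpha\Lambda^\mu,\qquad d_\alpha=\mu^{2\mu}\,\frac{\Gamma(1-\mu)}{\Gamma(1+\mu)}.$$

We next check that $X$ is integrable. From $1-\operatorname{Re}\Phi\ge1-\mathbb Ee^{\lambda\operatorname{Im}X}$ we get $\mathbb E|\operatorname{Im}X|<\infty$. Moreover, $(\log J)'=\eta|X|^2/|\operatorname{Im}X|$, and $J$ grows at most exponentially. The ergodic theorem gives $\mathbb E[|X|^2/|\operatorname{Im}X|]<\infty$. By Cauchy–Schwarz, $\mathbb E|X|<\infty$, so $\mathbb EX=i\Phi'(0)$.

Since $J(Y_-)$ increases, $Y_-$ cannot decay, and so it grows with the top exponent. Since $p'/p=wX$,

$$\gamma_\infty(w)=\operatorname{Re}\Omega(w),\qquad\Omega(w)=w\,\mathbb EX=d_\alpha\kappa^\mu(-iw)^\nu.\tag{23}$$

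For the density of states, reflection symmetry shows that $\tilde X=-a_+(0)/p_+(0)$ is an independent copy of $X=X(0)$. Also $G_w(0)=-X\tilde X/(X+\tilde X)$. Write

$$\frac1{X+\tilde X}=i\int_0^\infty e^{-i\lambda(X+\tilde X)}d\lambda .$$

The moment bound above justifies Fubini's theorem, which gives $\mathbb EG_w(0)=iI_1$ with $I_1=\int_0^\infty\Phi'^2$.

Let $I_2=\Lambda\int_0^\infty\lambda^{\alpha-1}\Phi^2$. Integrating (22) against $\Phi$ gives $I_1+I_2=-\Phi'(0)$. Integrating it against $\lambda\Phi'$ gives $I_1=\alpha I_2$. Hence

$$\mathbb EG_w(0)=-i\nu\Phi'(0)=-\Omega'(w).\tag{24}$$

The Poisson integral of the measure $L\,d\mathcal N(E_l+\theta_L\lambda)$ is the expected average of $\operatorname{Im}g_L(w;\xi,\xi)$ over one cell. By Section I it converges to $\operatorname{Im}\mathbb EG_w(0)$. These measures therefore converge vaguely, and the limit has the continuous distribution function $-\pi^{-1}\operatorname{Im}\Omega(\lambda+i0)$. Choosing $L$ with $\theta_L=|\epsilon|$, we obtain the result of this section.

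**Theorem 1.** *Under (3), as $\epsilon\to0^\pm$,*

$$\gamma(E_l+\epsilon)-i\pi\left[\mathcal N(E_l+\epsilon)-\mathcal N(E_l)\right]=d_\alpha\,\kappa^{1-\nu}e^{\mp i\pi\nu/2}\left(\frac{|\epsilon|}{2E_l}\right)^{\nu}+o(|\epsilon|^\nu).\tag{25}$$

*The real part of the coefficient is positive on both sides. Thus (1) holds with $\nu=\alpha/(1+\alpha)$.*

Every exponent in $(0,2/3]$ occurs. For $\alpha=1$ we recover Ishii's $1/2$. For $\alpha=2$ we have $\kappa=\sigma^2/2$. The coefficients of $(\sigma|\epsilon|/2E_l)^{2/3}$ in $\gamma$ and in $|\mathcal N-\mathcal N(E_l)|$ are then $0.289\ldots$ and $0.159\ldots$, the constants of ref. [3].

## III. Spreading of a wave packet

For a random function $\psi$, write $\|\psi\|_q^2=\mathbb E\int|x|^q|\psi|^2dx$. Then $\|D_L\psi\|_q^2=L^{1-q}\|\psi\|_q^2$.

**Weighted bounds.** For upper bounds, linearity and translation let us assume that $\varphi$ is supported in $[0,1]$. Average over the $N$ translates of this cell in $[-N,0]$. Stationarity gives

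$$\mathbb E\|1_{x>(r+1)N}F(H_L)\varphi\|_{L^2}^2\le\frac{\|\varphi\|_{L^2}^2}{N}\,\Delta_r(F).\tag{26}$$

Taking adjoints gives the same bound on the left of the origin, with $\bar F$ in place of $F$. By (20), the total expected mass is at most $C\|F\|_\infty^2/L$.

Sum (26) over $r$ with weight $(rN)^q$, using (18) with $2m>q+1$. For $\operatorname{supp}F\subset[-2,2]$ and $L\ge L_0$, this gives

$$\|F(H_L)\varphi\|_q^2\le CL^{q-1}\|F\|_{C^{m+1}}^2.\tag{27}$$

Changing $L$ by a constant factor extends (27) to any fixed compact support, for large $L$.

Now let $F$ be supported in $\frac12\le|\lambda|\le2$. Applied to $e^{-i\tau\lambda}F(\lambda)$, the second bound in (18) gains a factor $(1+|\tau|)^4$. We use the total mass for $r\le C\log(2+|\tau|)$, and (26) for larger $r$. The result is

$$\|e^{-i\tau H_L}F(H_L)\varphi\|_q^2\le CL^{q-1}\log^q(2+|\tau|)\,\|F\|_{C^2}^2.\tag{28}$$

In the same way, for $F$ supported in a fixed compact set of non-critical energies,

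$$\|e^{-itH}F(H)\varphi\|_q^2\le C\log^q(2+|t|)\,\|F\|_{C^2}^2.\tag{29}$$

By (20), the almost sure convergence (14) also holds in $\|\cdot\|_0$. By (27) and Fatou's lemma, both terms in (14) are bounded in $\|\cdot\|_{2q}$. Since $\|\psi\|_q^2\le\|\psi\|_0\|\psi\|_{2q}$,

$$\|D_LF(H_L)\varphi-c_l\sigma_Lu_F\|_q\to0.\tag{30}$$

**The limiting wave function.** Take $f\in C_c^\infty(-2,2)$ with $f=1$ on $[-1,1]$, and put $f_1(\lambda)=f(\lambda)-f(2\lambda)$.

Note that $2^{-j}H_L=H_{L_j}$ with $L_j=2^{-j\nu}L$. For bounded $\tau$, $j\ge1$ and $L_j\ge L_0$, applying (28) at scale $L_j$ gives

$$\|D_Le^{-i\tau H_L}f_1(2^{-j}H_L)\varphi\|_q\le C\,2^{-j\nu(q-1)/2}j^{q/2}.\tag{31}$$

This remains true with an extra factor $\chi(H)$, which is a uniformly smooth function of $H_{L_j}$. The logarithm in (28) involves only the rescaled time $2^j\tau$, so (31) is uniform in $L$. For $q>1$ it is summable in $j$.

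Let $q>1$. By (30), the bound (31) passes to the limit $L\to\infty$. So does the same bound for $f(\lambda/R')-f(\lambda/R)$ with $2^j\le R\le R'\le2R\le2^{j+2}$. We may therefore define, with convergence in $\|\cdot\|_q$,

$$u(\tau)=\lim_{R\to\infty}u_{F_R},\qquad F_R(\lambda)=e^{-i\tau\lambda}f(\lambda/R).$$

Formally, $u(\tau)=e^{-i\tau H_\infty}\delta_0$. We set

$$W_q(\tau)=\int|\xi|^q|u(\tau,\xi)|^2d\xi .$$

Suppose $(p,b)$ solves the limiting system at $w$. For $\beta>0$, the pair $(\beta^{1/\alpha}p(\beta\xi),b(\beta\xi))$ then solves it at $\beta^{1/\nu}w$, with $B$ replaced by $\beta^{-1/\alpha}B(\beta\xi)$. This process has the law of $B$. Hence $u(\tau,\xi)$ has the law of $\tau^{-\nu}u(1,\tau^{-\nu}\xi)$, and $W_q(\tau)$ has the law of $\tau^{\nu(q-1)}W_q(1)$.

**Long times.** We now display the dependence on $l$. Sums over $l$ run over the finitely many $E_l\in\operatorname{supp}\chi$. Increase $L_0$ so that the windows $|E-E_l|\le2\theta_{L_0,l}$ are disjoint.

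Take $L=\max(t^\nu,L_0)$, and let $j_*$ be the largest $j$ with $L_j\ge L_0$. For large $t$, we have $t(H-E_l)=2E_lH_{L,l}$. For $0\le j_0\le j_*$, decompose

$$\chi(H)=\sum_l\chi(H)\Big[f(2^{-j_0}H_{L,l})+\sum_{j_0<j\le j_*}f_1(2^{-j}H_{L,l})\Big]+\chi_t(H).$$

Since $L_0\le L_{j_*}<2L_0$, the functions $\chi_t$ are bounded in $C^2$ and supported in one compact set of non-critical energies.

With $j_0=0$, the bounds (27), (29) and (31) give, for all $t\ge0$,

$$\mathbb EM_q(t)\le C(1+t)^{\nu(q-1)}\quad(q>1),\qquad\mathbb EM_q(t)\le C\log^3(2+t)\quad(0<q\le1).\tag{32}$$

For $q>1$, apply $D_Le^{-itH}$ to the decomposition acting on $\varphi$. There are three kinds of terms.

- The term $\chi_t$ has squared norm $O(L^{1-q}\log^qt)$, by (29).
- The sum over $j>j_0$ is small for large $j_0$, uniformly in $t$, by (31).
- In the first term, (27) lets us replace $\chi(H)$ by $\chi(E_l)$ with error $O(\theta_L)$, for fixed $j_0$. Then (30) applies.

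Letting $t\to\infty$ and then $j_0\to\infty$, we obtain

$$\Big\|D_L\psi_t-\sum_le^{-iE_lt}\chi(E_l)\,c_l\,\sigma_{L,l}\,u(2E_l)\Big\|_q\to0,\qquad L=t^\nu.\tag{33}$$

By the Riemann–Lebesgue lemma, $\sigma_{L,l}\sigma_{L,l'}\to\delta_{ll'}$ weakly. The cross terms in the squared norm therefore vanish in the limit. We have proved our main result, apart from the positivity of $C_q$, which is shown in Section IV.

**Theorem 2.** *Assume (3) and let $q>1$. The rescaled wave packet converges in the sense of (33). As $t\to\infty$,*

$$t^{-\nu(q-1)}M_q(t)\ \longrightarrow\ \sum_l|\chi(E_l)c_l|^2\,W_q(2E_l)\qquad\text{in law},\tag{34}$$

*and*

$$t^{-\nu(q-1)}\,\mathbb EM_q(t)\ \longrightarrow\ C_q\sum_l|\chi(E_l)c_l|^2(2E_l)^{\nu(q-1)}.\tag{35}$$

*The constant $C_q=\mathbb EW_q(1)\in(0,\infty)$ depends only on $q$, $\alpha$ and $\kappa$. For $0<q\le1$, we have $\mathbb EM_q(t)=O(\log^3t)$.*

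Suppose that some $\chi(E_l)c_l\neq0$. For zero mean and finite variance, $\mathbb EM_2(t)$ is then asymptotic to a positive multiple of $t^{2/3}$. For Cauchy strengths the power is $t^{1/2}$.

## IV. Fluctuations and conductance

We show that $W_q(1)$ is not essentially bounded. Suppose instead that $W_q(1)\le W_*$ almost surely. Choose $\chi$ supported near a single $E_l$, and $\varphi$, so that $\chi(E_l)=c_l=1$.

From $(H_L-i)^{-1}=i\int_0^\infty e^{-\tau}e^{-i\tau H_L}d\tau$ and Minkowski's inequality,

$$\left(\int|\xi|^q\,|D_L(H_L-i)^{-1}\chi(H)\varphi|^2d\xi\right)^{1/2}\le\int_0^\infty e^{-\tau}\left[L^{1-q}M_q(\tau/\theta_L)\right]^{1/2}d\tau.\tag{36}$$

By Theorem 2, (32) and dominated convergence, the right side is at most

$$W_*^{1/2}\int_0^\infty e^{-\tau}\tau^{\nu(q-1)/2}d\tau$$

plus a term tending to zero in mean.

On the left, removing $\chi(H)$ changes the function by $O(\sqrt L\,\theta_L)$ in $L^2$. This tends to zero, since $1/\nu\ge3/2$. By (12) and lower semicontinuity, $\int|\xi|^q|G_i|^2$ would be essentially bounded.

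To see that it is not, fix $\ell>0$ and normalize $a_\pm(\pm\ell)=1$. The event $|p_\pm(\pm\ell)|\le A$ depends only on increments of $B$ outside $[-\ell,\ell]$. Its probability does not depend on $\ell$, and it is positive for large $A$.

If $B$ vanished on $[-\ell,\ell]$, we would have $a_\pm=1$ there, and $p_\pm(0)=p_\pm(\pm\ell)\mp i\ell$. On the above event, this gives $|G_i|\ge1/(2\ell+2A)$ throughout the interval. Half of this bound persists when $B$ is sufficiently small on $[-\ell,\ell]$, which is an independent event of positive probability.

Thus, with positive probability,

$$\int|\xi|^q|G_i|^2\ge\frac{c\,\ell^{q+1}}{(\ell+A)^2}.$$

This tends to infinity with $\ell$, a contradiction. All terms in (34) are nonnegative, so we have proved the following.

**Theorem 3.** *For $q>1$, the law of $W_q(1)$ has unbounded support, and in particular $C_q>0$. If some $\chi(E_l)c_l\ne0$, the limit (34) is not constant. Hence $M_q(t)/\mathbb EM_q(t)$ does not tend to one in probability.*

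The conductance also keeps fluctuating. Place $N$ barriers between free leads, and let $\mathcal T_N(E)$ be the transmission coefficient. If $\mathsf M$ is the transfer matrix acting on $(\sqrt E\psi,\psi')$, then $4/\mathcal T_N=2+\|\mathsf M\|_{HS}^2$.

Take $L=N$. By (7), the lower left entry of $\mathsf M$ is $\pm N^{1/\alpha}k^{-1}\big(T_N(w;1)_{21}+o(1)\big)$, and the other entries are bounded in probability. Section I gives, for real $w$,

$$\frac{N^{-2/\alpha}}{\mathcal T_N(E_l+\theta_Nw)}\ \longrightarrow\ \frac{T_\infty(w;1)_{21}^2}{4E_l}\qquad\text{in law}.\tag{37}$$

At $w=0$ the limit is $B(1)^2/4E_l$, in agreement with the elementary identity $1/\mathcal T_N(E_l)=1+S(N)^2/4E_l$. The vanishing of relative fluctuations at the critical energies, proposed in ref. [1], therefore does not hold for δ-barriers between free leads.

## Conclusions

Under assumption (3), the δ-barrier sequence near each critical energy is described by the random string (11). The exponent $2/3$ is the endpoint of the family $\nu=\alpha/(1+\alpha)$, whose amplitudes are given in (25). A fraction of order $t^{-\nu}$ of the wave packet reaches distances of order $t^\nu$. Its profile converges to a random limit, which determines every moment of order $q>1$ in law and in mean.

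We have not evaluated $C_q$ in closed form, and for $q\le1$ we have only the logarithmic bound (32). Strengths with a finite nonzero mean do not satisfy (3) and are not covered.
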